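# Tight Guarantees for Greedy Scheduling in a Markov-modeled Downlink with Randomly Delayed ARQ Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a downlink with $N$ users whose ON-OFF Markov channels are learned only through randomly delayed ARQ feedback. The greedy scheduler is known to be optimal with two users, or with no delay. We give a guarantee for every number of users, delay distribution, horizon and initial belief: the greedy policy earns at least the fraction $\max\{3/(N+1),\,1/\bar A\}$ of the optimal throughput, where $\bar A$ is the mean age of the freshest feedback. The first constant is best possible for every $N$. The second is best possible for every delay distribution, even as a fraction of the sum capacity. Both known optimality results are special cases, and we show that there are no others. For a deterministic delay of at least two slots, at least eight users and a steady-state start, we also determine the worst-case ratio exactly as a joint function of the delay and the number of users.

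## I. Introduction

Opportunistic scheduling [1] raises the throughput of a downlink by serving users whose channels are good. When the channels have memory, the scheduler can learn about them from the ACK/NACK bits of the ARQ mechanism. For identical, positively correlated ON-OFF channels and instantaneous feedback, the problem is well understood. Zhao, Krishnamachari and Liu [2] showed that the greedy policy is a round robin, bounded its throughput, and proved it optimal for two users. Ahmad, Liu, Javidi, Zhao and Krishnamachari [3] proved it optimal for any number of users. Li and Neely [4] bounded the capacity region.

Less is known when the feedback is late. In the model of Ying and Shakkottai [5], delayed channel states arrive regardless of who is served. Guha, Munagala and Pál [6] designed policies with constant-factor guarantees for Bayesian bandits with delayed feedback, whose arms do not evolve while idle. The closest work is that of Murugesan, Schniter and Shroff [7], whose model we adopt. Their main theorem says that, with two users, the greedy policy is optimal for every delay distribution. For more users they gave a counterexample with a one-slot delay, together with numerical evidence that the loss is small. We know of no earlier multiplicative guarantee of the kind below.

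In this paper, we prove that
$$V_{\rm greedy}\ \ge\ \max\Big\{\frac{3}{N+1},\ \frac1{\bar A}\Big\}\,V_{\rm opt},\qquad \bar A=1+\sum_{a\ge1}\prod_{d=0}^{a-1}P(D>d),$$
where $D$ is the feedback delay. Taking $N=2$ gives the theorem of [7], and taking $D=0$ gives that of [3]. Neither constant can be improved. In particular, the near optimality observed in [7] does not hold uniformly over the system parameters: with a delay of $d$ slots, the greedy policy may attain only about $1/(d+1)$ of the sum capacity.

We then ask for the worst case when both the number of users and a deterministic delay are fixed. With a steady-state start, we find it exactly for all $d\ge2$ and $N\ge8$. For the remaining pairs we give upper and lower bounds.

Section II describes the model. Section III-A reduces the greedy policy to a system without delay, Section III-B proves the guarantee and its tightness, and Section III-C treats deterministic delay. Section IV concerns the sum capacity, and Section V concludes.

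## II. Problem Setup

### A. Channel Model

There are $N\ge2$ backlogged users. Their channel states $S_t(i)\in\{0,1\}$ are independent Markov chains with
$$P(S_{t+1}=1\mid S_t=1)=p,\qquad P(S_{t+1}=1\mid S_t=0)=r,$$
where $0<r<p<1$. We write $\lambda=p-r$ for the channel memory, $T(x)=r+\lambda x$ for the belief evolution operator, and $p_s=r/(1-\lambda)$ for the steady-state probability. The operator $T$ acts on vectors coordinatewise.

Unlike [7], we number the slots forward, $t=1,\dots,m$. Let $\mu_t(i)=P(S_t(i)=1)$. The initial beliefs $\mu_1(i)$ are arbitrary. Users are labeled so that $\mu_1(1)\ge\dots\ge\mu_1(N)$, and $T$ preserves this order.

### B. Scheduling Problem

In slot $t$ the scheduler serves one user $a_t$ and earns $f_t=S_t(a_t)$. The time-stamped bit $f_t$ (ACK if 1, NACK if 0) arrives at the end of slot $t+D_t$. The delays $D_t\in\{0,1,\dots\}$ are i.i.d. with mass function $P_D$, and are independent of the channels. A policy chooses $a_t$ from the feedback that has arrived before slot $t$.

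### C. Formal Problem Definition

*Belief values:* Past decisions are functions of feedback already received. Hence, given the feedback available in slot $t$, the channels are independent. User $i$ is ON with probability $\pi_t(i)=T^{t-s}(f_s)$, where $s$ is the latest slot from which its feedback has arrived. If there is no such slot, $\pi_t(i)=\mu_t(i)$.

*Greedy policy:* The order $O_t$ lists the users by decreasing belief, and the greedy policy serves the first. As shown in [7], users whose latest bit is an ACK come first (freshest first), then users not yet heard from, then users whose latest bit is a NACK (oldest first). Ties go to the smaller index. Our lower bounds hold for any tie rule.

*Age of the feedback:* Let $A\ge1$ have the distribution
$$P(A>a)=\prod_{d=0}^{a-1}P(D>d),$$
and let $\bar A=EA<\infty$. This is the freshness variable of [7] plus one. Let $\sigma(t)$ be the latest slot whose bit has arrived before slot $t$. Then
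$$P(\sigma(t)=s)=P(A=t-s),\qquad P(\text{no bit has arrived before }t)=P(A\ge t).\tag{1}$$
The event $\{\sigma(t)=s\}$ depends only on $D_s,\dots,D_{t-1}$. Let $\tau_0=0$, let $\tau_j$ be the sum of the first $j$ terms of an i.i.d. sequence of copies of $A$, and put
$$\phi_j(n)=E\big[\lambda^{\tau_j}\mathbf 1\{\tau_j\le n\}\big].$$

*Performance metric:* $V_{\rm greedy}$ and $V_{\rm opt}$ are the greedy and optimal values of $E\sum_{t\le m}f_t$. The worst-case ratio $\rho(N,P_D)$ is the infimum of $V_{\rm greedy}/V_{\rm opt}$ over $p$, $r$, $m$ and the initial beliefs. Restricting to the steady-state start $\mu_1(i)=p_s$ defines $\rho_{ss}(N,P_D)\ge\rho(N,P_D)$.

## III. Greedy Policy – Reduction, Guarantees and Tightness

### A. Reduction to Instantaneous Feedback

For $X\subseteq\{1,\dots,m\}$, consider the *thinned system* in which the scheduler may transmit only in the slots of $X$, and feedback is instantaneous. Let $V(X)$ be its optimal reward. The *round robin* keeps a list of the users and serves the head. It leaves the list unchanged after an ACK and moves the head to the end after a NACK.

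Let $W^X_u(\omega)$ be the expected reward of the round robin from slot $u$ on, when the listed channels are independently ON in slot $u$ with probabilities $\omega=(\omega_1,y)$. We drop $X$ when it is fixed. With $W_{m+1}=0$ and $\tilde W_u=W_{u+1}\circ T$,
$$W_u(\omega_1,y)=\begin{cases}\omega_1\big(1+\tilde W_u(1,y)\big)+(1-\omega_1)\tilde W_u(y,0),&u\in X,\\ \tilde W_u(\omega_1,y),&u\notin X.\end{cases}\tag{2}$$
These functions are affine in each coordinate. Write
$$\Delta_jW=W(\dots,1,0,\dots)-W(\dots,0,1,\dots),$$
with the displayed entries in positions $j$ and $j+1$. Exchanging those two entries of $\omega$ lowers $W$ by $(\omega_j-\omega_{j+1})\Delta_jW$.

**Lemma 1.** *Let $t_j$ be the $j$th smallest element of $X\cap[u,m]$, or $\infty$ if there is none. Then*
$$0\le\Delta_jW_u\le\lambda^{t_j-u}.$$
*Consequently, $W_u$ is largest when the list is sorted by decreasing belief, and the round robin started from the list $1,\dots,N$ attains $V(X)$.*

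When $X$ contains every slot, the lower bound and the optimality statement are due to [3]. We use the same coupling. The upper bound says that the order of positions $j$ and $j+1$ cannot matter before the $j$th transmission.

**Lemma 2.** *Run the round robin on $X$ from the list $1,\dots,N$. For $t\in X$, let $R_t$ be its expected reward in slot $t$. Let $g_t$ be the probability that, in slot $t$, the head is OFF and the second user is ON. Then $g_t\le\mu_t(1)$, and*
$$R_t=\mu_t(1)+\sum_{u\in X,\ u<t}\lambda^{t-u}g_u,\tag{3}$$
$$R_t\ge\mu_t(1)+{\sum_u}'\,\lambda^{t-u}\mu_u(N)(1-R_u),\tag{4}$$
*where $\sum'$ runs over the last $N-1$ slots of $X$ before $t$ (all of them, if there are fewer).*

Let $R^*_t$ and $g_t^*$ denote these quantities when $X$ contains every slot. Formula (3) splits the gain over blind scheduling among pairs of slots: one in which a good user is found, and one in which it is served. The next lemma says that a thinned system keeps at least the gain of every pair it contains.

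**Lemma 3.** *For every $X$,*
$$V(X)\ge\sum_{t\in X}\Big[\mu_t(1)+\sum_{u\in X,\ u<t}\lambda^{t-u}g^*_u\Big].$$

The three lemmas are proved in Appendix A.

Now let $X_s=\{s+\tau_j:j\ge0\}\cap[1,m]$. Let $Y=X_J$, where $J$ is independent of the $\tau_j$ and $P(J=s)=P(A\ge s)/\bar A$. This is the stationary renewal process with gaps $A$, restricted to the horizon. It has the following standard property.

(R) Each $u\le m$ lies in $Y$ with probability $1/\bar A$. Given that it does, the later points of $Y$ are distributed as those of $X_u$, independently of the earlier points.

**Proposition 4.** $V_{\rm greedy}\ge\bar A\;E\,V(Y)$.

*Proof.* Put $\bar W_s=E\,W_s^{X_s}$. For an order $O$ of the users, put
$$Z_t(O)=\bar W_t\big(S_t(O(1)),\dots,S_t(O(N))\big).$$
Run the greedy policy, and let $O'_s$ be the result of applying one round-robin update, with the bit $f_s$, to $O_s$.

*Step 1:* Condition on the second point of $X_s$ and use (2). By the Markov property and the affinity of $\bar W_t$ in each coordinate,
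$$E\,Z_s(O_s)=Ef_s+\sum_{t=s+1}^mP(A=t-s)\,E\,Z_t(O_s').\tag{5}$$

*Step 2:* Suppose that $O$ is determined by the feedback available in slot $t$. The conditional mean of $Z_t(O)$ given that feedback is $\bar W_t$ evaluated at the beliefs $\pi_t$, listed in the order $O$. By Lemma 1, it is largest for $O=O_t$.

Choose $O=O'_s$ on the event $\{\sigma(t)=s\}$, and $O=(1,\dots,N)$ if no bit has arrived. The event $\{\sigma(t)=s\}$ is independent of the channels and of $D_1,\dots,D_{s-1}$, hence of $Z_t(O_s')$. By (1),
$$E\,Z_t(O_t)\ge P(A\ge t)\,\bar W_t(\mu_t)+\sum_{s<t}P(A=t-s)\,E\,Z_t(O'_s).\tag{6}$$

Sum (5) over $s$ and (6) over $t$. The double sums cancel, leaving
$$V_{\rm greedy}\ge\sum_tP(A\ge t)\,\bar W_t(\mu_t).$$
Finally, $\bar W_t(\mu_t)=E\,V(X_t)$ by Lemma 1. ∎

**Remarks:** For a constant delay $d$, the sets $X_1,\dots,X_{d+1}$ are the residue classes modulo $d+1$. Running a separate algorithm on each class is a familiar device in delayed prediction [8]. Proposition 4 says that the greedy policy does at least as well as that construction, and extends the comparison to random delays.

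### B. On the Worst-Case Performance of the Greedy Policy

We can now prove the main result.

**Proposition 5.** *For every $N\ge2$, delay distribution, horizon and vector of initial beliefs,*
$$V_{\rm greedy}\ge\max\Big\{\frac3{N+1},\frac1{\bar A}\Big\}V_{\rm opt}.$$

*Proof.* Steps 1–3 give the first constant, and Step 4 gives the second. Let
$$\delta_u(j)=\mu_u(j)\prod_{i<j}(1-\mu_u(i))$$
be the probability that $j$ is the first ON user in slot $u$. It is nonincreasing in $j$. Put
$$B=\sum_u\mu_u(1),\qquad B_j=\sum_u\delta_u(j)\,\phi_1(m-u).$$

*Step 1:* We use the genie bound of [7]. On $\{\sigma(t)=u\}$, any decision $a_t$ depends on the channels only up to slot $u$. Its expected reward is therefore at most
$$T^{t-u}\Big(\sum_{j\ge1}\delta_u(j)\Big)=\mu_t(1)+\lambda^{t-u}\sum_{j\ge2}\delta_u(j).$$
If no bit has arrived, it is at most $\mu_t(1)$. By (1),
$$V_{\rm opt}\le B+B_2+(N-2)B_3,\tag{7}$$
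with the last term absent when $N=2$.

*Step 2:* In the thinned system, run the round robin on users 1 and 2 only. If $u<t$ are consecutive points of $X$, the user served in slot $t$ was ON in slot $u$ exactly when one of the two users was. The reward in slot $t$ is thus $\mu_t(1)+\lambda^{t-u}\delta_u(2)$. Proposition 4 and (R) give
$$V_{\rm greedy}\ge B+B_2.\tag{8}$$

*Step 3:* For $N\ge3$, we show that
$$V_{\rm greedy}\ge3B_3.\tag{9}$$
Write $x_u=\mu_u(3)$ and $\delta_u=\delta_u(3)$, so that $\delta_u\le x_u(1-x_u)^2$. Run the round robin on users 1, 2 and 3 only. It fails whenever all three are OFF, so $x_u(1-R_u)\ge(1-x_u)\delta_u$. By (4), Proposition 4 and (R),
$$V_{\rm greedy}\ge\sum_ux_u+\sum_u(1-x_u)\,\delta_u\,\big[\phi_1(m-u)+\phi_2(m-u)\big].$$
Hence $V_{\rm greedy}-3B_3\ge\sum_ux_u-E\sum_uh_u$, where $a,a'$ are independent copies of $A$ and
$$h_u=\delta_u\Big[\lambda^{a}\mathbf 1\{u+a\le m\}+(1+x_u)\lambda^{a'}\mathbf 1\{u+a'\le m\}-(1-x_u)\lambda^{a+a'}\mathbf 1\{u+a+a'\le m\}\Big].$$
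We check that $\sum_uh_u\le\sum_ux_u$ for all $a,a'$.

- If $u\le m-a-a'$, the bracket is at most $1+2x_u$. Since $(1-x)^2(1+2x)\le1$, we get $h_u\le x_u$.
- If $u>m-a-a'$, the third term vanishes. The second term is present only for $u\in(m-a-a',\,m-a']$, and contributes at most $x_u$. The first term is present only for $u+a\in(m-a',\,m]$, and contributes at most $\lambda^ax_u\le x_{u+a}$.

The three index ranges are disjoint, which proves (9). Adding 3 times (8) to $N-2$ times (9), and using (7), gives $(N+1)V_{\rm greedy}\ge3V_{\rm opt}$.

*Step 4:* A scheduler with instantaneous feedback can simulate the delays. By Lemma 1 and (3),
$$V_{\rm opt}\le\sum_tR^*_t=\sum_u\big(\mu_u(1)-g^*_u\big)+\sum_ug_u^*\sum_{a=0}^{m-u}\lambda^a.$$
By Proposition 4, Lemma 3 and (R),
$$V_{\rm greedy}\ge\sum_u\big(\mu_u(1)-g^*_u\big)+\sum_ug_u^*\sum_{j\ge0}\phi_j(m-u).$$
The common first sum is nonnegative by Lemma 2. Wald's identity gives $E\,\#\{j\ge0:\tau_j\le a\}\ge(a+1)/\bar A$ for every $a\ge0$. Since $\lambda^a\mathbf 1\{a\le n\}$ is nonincreasing in $a$, summation by parts yields
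$$\sum_{j\ge0}\phi_j(n)\ge\frac1{\bar A}\sum_{a=0}^n\lambda^a.$$
Therefore $V_{\rm greedy}\ge V_{\rm opt}/\bar A$. ∎

**Remarks:** With three users, the greedy policy is within a factor $3/4$ of optimal, whatever the delay. With any number of users and a delay of one slot, it is within a factor $1/2$. In general $\bar A\le1+ED$, and $\bar A$ is finite even when $ED$ is not.

We next show that both constants are exact. The greedy policy keeps serving a user until it hears from that user, although it could be trying others. The counterexample of [7] exploits this in one slot. We exploit it repeatedly with the *scanning policy*, which serves user $\min(t,N)$ in slot $t$ until an ACK arrives, and then stays with the sender.

**Proposition 6.** *For every $m\ge1$,*
$$\rho_{ss}(N,P_D)\le\frac{\sum_{j=0}^{N-1}E(m-\tau_j)^+}{m+\sum_{j=1}^{N-1}E(m-j-D)^+}.\tag{10}$$
*Consequently, for every $N$ and for every $P_D$ respectively,*
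$$\inf_{P_D}\rho(N,P_D)=\frac3{N+1},\qquad\inf_N\rho(N,P_D)=\frac1{\bar A},$$
*and the same holds for $\rho_{ss}$.*

*Proof.* The decision rules of the two policies do not involve $p$ or $r$. Let $\lambda\to1$ with $p_s$ fixed, so that the channels become constant over the horizon, and then let $p_s\to0$. The value of either policy, divided by $p_s$, tends to the sum over $j$ of its expected reward when user $j$ alone is ON.

The time from a given slot until the first bit from that or a later slot becomes usable is distributed as $A$. So the greedy policy reaches user $j+1$ in slot $1+\tau_j$, and stays there if that user is ON. This gives the numerator.

The scanning policy earns $\mathbf 1\{j\le m\}+(m-j-D_j)^+$ when user $j<N$ is ON, and $(m-N+1)^+$ when user $N$ is ON. These add up to the denominator.

For fixed $N$, take $D=k-1$ and $m=2k$, with $k\ge N$. The right side of (10) is
$$\frac{3k}{(N+1)k-\binom{N-1}2},$$
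which tends to $3/(N+1)$ as $k\to\infty$. For fixed $P_D$, take $N=m\to\infty$. The numerator is asymptotic to $m^2/(2\bar A)$ by the elementary renewal theorem, and the denominator to $m^2/2$. Proposition 5 gives the matching lower bounds. ∎

The same limit shows that the known optimality results exhaust the possibilities.

**Corollary 7.** *$\rho(N,P_D)=1$ if and only if $N=2$ or $P_D(0)=1$.*

*Proof.* Sufficiency follows from Proposition 5. Conversely, let $N\ge3$ and $P_D(d)>0$ for some $d\ge1$, and take $m=d+3$. Modify the greedy policy by serving user 2 in slot 2 if no bit has yet arrived.

For either policy, consider the run in which every bit is a NACK, and let $n_t$ be the number of users heard from before slot $t$. Both policies serve an unheard user whenever there is one. In the limit used above, the normalized reward in slot $t$ is therefore $E\min(N,1+n_t)$.

Couple the delays. For the greedy policy, $n_t$ increases exactly when the first bit sent since its previous increase arrives. By induction on these times, $n_t$ is at least as large for the modified policy. On the event $D_1=\dots=D_{d+2}=d$, the value of $n_{d+3}$ is 1 for the greedy policy and 2 for the modified one. The modified policy is thus strictly better. ∎

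### C. Deterministic Delay

Proposition 6 fixes one of $N$ and $P_D$ and lets the other vary. We now fix both. Let $D=d$ and $k=d+1$, and assume a steady-state start. Put $\theta=p_s/(1-p_s)$, $\psi(y)=y/(1+y)$, and
$$\ell_t=\sum_{j=0}^{N-1}\lambda^{jk}\mathbf 1\{jk<t\},\qquad\ell^*_t=1+\sum_{j=1}^{N-1}\lambda^{j+d}\mathbf 1\{j+d<t\}.$$

**Lemma 8.** *We have $V_{\rm greedy}\ge\sum_t\psi(\theta\ell_t)$. Under any policy, $Ef_t\le1-(1+\theta\ell_t^*/N)^{-N}$.*

The proof is in Appendix B. The sum $\ell_t$ counts one new user every $k$ slots, while $\ell_t^*$ counts one in every slot after the first delay.

**Proposition 9.** *Let*
$$\rho^\circ(N,d)=\min_{m\ge1}\ \frac{\sum_{j=0}^{N-1}(m-jk)^+}{m+\sum_{j=1}^{N-1}(m-j-d)^+}.$$
*For $D=d$,*
$$\min\Big\{\rho^\circ(N,d),\frac{N+1}{2N}\Big\}\le\rho_{ss}\le\rho^\circ(N,d).$$
*In particular, $\rho_{ss}=\rho^\circ(N,d)$ whenever $d\ge2$ and $N\ge8$.*

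*Proof.* The upper bound is (10). For the lower bound, write $c=(N+1)/(2N)$ and $\alpha=\min\{\rho^\circ,c\}$.

*Step 1:* Fix $n$ and let $w(a)=\lambda^a(n-a)^+$. Then
$$\sum_{t\le n}\ell_t=\sum_{j=0}^{N-1}w(jk),\qquad\sum_{t\le n}\ell_t^*=w(0)+\sum_{j=1}^{N-1}w(j+d).$$
The sequence $w$ is convex and vanishes for $a\ge n$. It is therefore a nonnegative combination of the sequences $(m'-a)^+$, $1\le m'\le n$. By the definition of $\rho^\circ$,
$$\sum_{t\le n}(\ell_t-\alpha\ell_t^*)\ge0\quad\text{for all }n.\tag{11}$$

*Step 2:* By concavity,
$$\psi(\theta\ell_t)-\psi(\alpha\theta\ell_t^*)\ge\theta\,\psi'(\theta\ell_t)(\ell_t-\alpha\ell^*_t).$$
The weights $\psi'(\theta\ell_t)$ are positive and nonincreasing in $t$. Summation by parts, (11) and Lemma 8 give $V_{\rm greedy}\ge\sum_t\psi(\alpha\theta\ell^*_t)$.

*Step 3:* For $x\ge0$,
$$(1+x)^N\Big(1-\frac{N-1}2x\Big)\le1+\frac{N+1}2x,$$
since the coefficients of $x^2,x^3,\dots$ on the left are nonpositive. With $x=y/N$, this reads $1-(1+y/N)^{-N}\le y/(1+cy)$. As $\alpha\le c$, we have $\psi(\alpha y)\ge\alpha y/(1+cy)$. Taking $y=\theta\ell^*_t$ and using Lemma 8 gives $V_{\rm greedy}\ge\alpha V_{\rm opt}$.

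*Step 4:* Let $k\ge3$. For $N\ge11$, the choice $m=5k$ gives $\rho^\circ\le15k/(45k-45)\le1/2$. For $N=8,9,10$, the choice $m=4k$ gives the respective bounds
$$\frac{10k}{25k-21},\qquad\frac{10k}{28k-28},\qquad\frac{10k}{31k-36}.$$
These decrease in $k$, and at $k=3$ each is below the corresponding $c$. ∎

**Remarks:** With eight users and a two-slot delay, $\rho_{ss}$ is exactly $5/9$, whereas Proposition 5 guarantees $1/3$. For $d=1$, the two bounds of Proposition 9 differ by $O(1/N)$, as the choice $m=N$ shows.

## IV. On the Downlink Sum Capacity

Assume a steady-state start. A scheduler may discard its feedback and begin again, so $V_{\rm opt}$ is superadditive in $m$. The sum capacity is
$$C_{\rm sum}=\lim_m\frac{V_{\rm opt}}m=\sup_m\frac{V_{\rm opt}}m.$$
We first record an explicit throughput guarantee. For $D=0$, it equals the throughput of the round robin with dummy packets in [4].

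**Corollary 10.** *Let $H=\sum_{j=0}^{N-1}(E\lambda^A)^j$. For every $N$ and $P_D$,*
$$\liminf_m\frac{V_{\rm greedy}}m\ge\frac{p_sH}{1-p_s+p_sH}.$$

*Proof.* Let $\bar R_u=E[R_u\mid u\in Y]$ for the round robin on $Y$. By (R), $U:=\bar A\,EV(Y)=\sum_u\bar R_u$. By (4) and (R),
$$U\ge mp_s+p_s\sum_u(1-\bar R_u)\sum_{j=1}^{N-1}\phi_j(m-u).$$
Since $\phi_j(n)\to(E\lambda^A)^j$, the right side is $mp_s+p_s(H-1)(m-U)-o(m)$. Solve for $U$ and apply Proposition 4. ∎

The examples of Section III-B use channels that hardly change within the horizon. One might therefore hope that the loss disappears in the long run. It does not.

**Proposition 11.** *We always have $\liminf_mV_{\rm greedy}/m\ge C_{\rm sum}/\bar A$. For every delay distribution and every $\varepsilon>0$, there are $N$, $p$ and $r$ such that*
$$\limsup_m\frac{V_{\rm greedy}}m\le\Big(\frac1{\bar A}+\varepsilon\Big)C_{\rm sum}.$$

*Proof outline:* The first claim follows from Proposition 5. For the second, we take slow channels that are rarely ON. Throughput is then proportional to the rate at which new users are tried. That rate is about $1/\bar A$ for the greedy policy and about 1 for the scanning policy. The full proof is in Appendix C.

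## V. Conclusion

We determined the worst-case loss of greedy scheduling under randomly delayed ARQ feedback for each number of users, and for each delay distribution. The respective ratios are $3/(N+1)$ and $1/\bar A$, and the second also governs the long-run throughput.

The joint dependence on $N$ and $P_D$ is settled only in part. We expect that $\rho=\rho^\circ(N,d)$ for every $N$ and every deterministic delay $d$. Apart from the cases where greedy scheduling is optimal, we have proved the corresponding equality only for a steady-state start and $\rho^\circ\le(N+1)/(2N)$. The other cases, and the joint ratio for random delays, remain open.

## Appendix A: Proofs of Lemmas 1–3

*Proof of Lemma 1.* We first recall the rotation inequality of [3]:
$$W_u(\omega_2,\dots,\omega_N,\omega_1)\le1+W_u(\omega_1,\dots,\omega_N).\tag{12}$$
Index the list periodically by the integers. In a slot $t\in X$, the position of the round robin is updated by $z\mapsto z+1-S_t(z)$, which is nondecreasing in $z$. So a run started at $z=1$ never overtakes a run started at $z=2$. The distance traveled equals the number of NACKs, so the first run has at most one more NACK than the second. This proves (12).

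We bound $\Delta_jW_u$ by backward induction on $u$. Note that $\Delta_j\tilde W_u=\lambda\,(\Delta_jW_{u+1})\circ T$, which settles the case $u\notin X$. Let $u\in X$. For $j\ge2$, (2) gives
$$\Delta_jW_u=\omega_1\Delta_j\tilde W_u+(1-\omega_1)\Delta_{j-1}\tilde W_u.$$
The two differences lie in $[0,\lambda^{t_{j+1}-u}]$ and $[0,\lambda^{t_j-u}]$ respectively, as required. For $j=1$,
$$\Delta_1W_u=1+\tilde W_u(1,0,y)-\tilde W_u(1,y,0).$$
By induction, moving a zero backward cannot lower $\tilde W_u$. Hence $\Delta_1W_u\le1$, and
$$\Delta_1W_u\ge1+\tilde W_u(0,1,y)-\tilde W_u(1,y,0)\ge0$$
by (12).

Adjacent exchanges now show that the sorted list maximizes $W_u$. If $y$ is sorted, so are $T(1,y)$ and $T(y,0)$. By backward induction, serving user $a$ in a slot $u\in X$ and continuing optimally is worth $W_u(\omega_a,\text{the others sorted})$. This is largest for the greedy choice, so the round robin is optimal. ∎

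*Proof of Lemma 2.* Let $u<t$ be consecutive in $X$. The user served in slot $t$ was ON in slot $u$ with probability $R_u+g_u$. Hence $R_t=T^{t-u}(R_u+g_u)$, and (3) follows by induction.

Let $b_u$ be the belief of the second user in slot $u$, so that $g_u=E[(1-f_u)b_u]$. That user has either never been served or was last seen OFF. Hence $b_u\le\mu_u(1)$, and so $g_u\le\mu_u(1)$.

Write $x_u=\mu_u(N)$, and let $v_1<v_2<\cdots$ be the NACK slots. For $i<N$, the second user in slot $v_i$ has never been served, so $b_{v_i}\ge x_{v_i}$. For $i\ge N$, it was last served in slot $v=v_{i-N+1}$, so
$$b_{v_i}=T^{v_i-v}(0)=x_{v_i}-\lambda^{v_i-v}x_v.$$
By telescoping, $\sum_{v_i<t}\lambda^{t-v_i}b_{v_i}$ is at least the sum of $\lambda^{t-v}x_v$ over the last $N-1$ NACK slots $v$ before $t$. These include every NACK slot among the last $N-1$ slots of $X$ before $t$. Taking expectations in (3) gives (4). ∎

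*Proof of Lemma 3.* Run the round robin in *every* slot. Let $\omega=(\omega_1,y)$ be its sorted list of beliefs in slot $u$, and put $w_u=E\,W^X_u(\omega)$. Then $w_1=V(X)$, $w_{m+1}=0$, and
$$w_{u+1}=E\big[\omega_1\tilde W^X_u(1,y)+(1-\omega_1)\tilde W^X_u(y,0)\big].$$
If $u\in X$, then $w_u=R^*_u+w_{u+1}$ by (2). If $u\notin X$, then
$$w_{u+1}-w_u=E\big[(1-\omega_1)\big(\tilde W^X_u(y,0)-\tilde W^X_u(0,y)\big)\big].$$
Move the zero to the end by $N-1$ adjacent exchanges. Every entry of $y$ is at most $\omega_2$, so Lemma 1 gives
$$\tilde W^X_u(y,0)-\tilde W^X_u(0,y)\le\omega_2\sum_{t\in X,\ t>u}\lambda^{t-u}.$$
Since $E[(1-\omega_1)\omega_2]=g_u^*$, summing over $u$ yields
$$V(X)\ge\sum_{t\in X}\Big[R^*_t-\sum_{u\notin X,\ u<t}\lambda^{t-u}g^*_u\Big].$$
Substituting (3) for $R^*_t$ finishes the proof. ∎

## Appendix B: Proof of Lemma 8

*Lower bound.* Let $q=\lambda^k$ and $H_n=\sum_{j<n}q^j$. By Proposition 4, $V_{\rm greedy}$ is at least the total reward of the round robins on the $k$ residue classes. Slot $t$ is the $\lceil t/k\rceil$th slot of its class. It therefore suffices to show that the $n$th transmission of such a round robin succeeds with probability
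$$Q_n\ge\psi(\theta H_{\min(n,N)}).$$
This holds with equality for $n=1$.

After an ACK, the next transmission fails with probability $(1-p_s)(1-q)$. After a NACK in transmission $n$, the next user has belief at least $c_n$. Here $c_n=p_s$ for $n<N$, because that user is new. For $n\ge N$ we may take $c_n=p_s(1-q^N)$, because at least $N$ transmissions separate a NACK from the next visit to that user (as in [2], [4]). Thus
$$1-Q_{n+1}\le Q_n(1-p_s)(1-q)+(1-Q_n)(1-c_n).$$
The right side is nonincreasing in $Q_n$, so we may substitute $Q_n=\psi(y)$ with $y=\theta H_{\min(n,N)}$. For $n\ge N$ the result is $1/(1+y)$. For $n<N$ it is
$$\frac{1-p_sq^n}{1+y}\le\frac1{1+y+\theta q^n},$$
where the inequality holds because $y\ge\theta$. This completes the induction.

*Upper bound.* Fix a policy and a slot $t$. For $s\le t$, let $\omega^s$ be the beliefs about slot $s$ given the bits of the slots up to $\min(s-1,t-k)$. Define
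$$L_s(x)=\frac{1-T^{t-s}(x)}{1-T^{t-s}(0)},\qquad\Phi_s(n)=E\min_{|I|\le n}\prod_{i\in I}L_s(\omega^s_i).$$
Then $1-Ef_t\ge\Phi_t(1)$. Each $L_s$ is affine with values in $[0,1]$, and $L_{s+1}\circ T=\kappa_sL_s$ for a constant $\kappa_s\le1$.

For $t-k<s<t$ no bit is revealed, so $\Phi_{s+1}(n)\ge\kappa_s^n\Phi_s(n)$. For $s\le t-k$, the bit of user $a_s$ is revealed. Adding $a_s$ to the minimizing set can only lower the product, and the remaining members can then be optimized without knowing $f_s$. Averaging the affine factor $L_s(f_s)$ gives
$$\Phi_{s+1}(n)\ge\kappa_s^n\,\Phi_s(\min(n+1,N)).$$

Iterate from $s=t$ down to $s=1$, where all beliefs equal $p_s$. One factor is present from $s_0=t$. A new factor enters at each $s_j=t-j-d\ge1$, for $1\le j\le N-1$. Since $T(p_s)=p_s$, factor $j$ contributes
$$L_1(p_s)\prod_{s<s_j}\kappa_s=L_{s_j}(p_s)=\frac1{1+\theta\lambda^{t-s_j}}.$$
There are at most $N$ factors, and $\sum_j\lambda^{t-s_j}=\ell^*_t$. The AM-GM inequality gives $1-Ef_t\ge(1+\theta\ell^*_t/N)^{-N}$. ∎

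## Appendix C: Proof of Proposition 11

Fix $\gamma\in(0,1)$, choose $M$ with $P(D>M)\le\gamma$, and let $N>2M$. A *stint* is a maximal run of consecutive slots in which the greedy policy serves one user. Let $K$ be the number of stints in the horizon.

*Step 1: Reward in terms of stints.* Let $v_i$ be the latest slot from which feedback of user $i$ has arrived before slot $t$. Terms involving $v_i$ are zero if there is none. We have $\pi_t(i)=p_s+\lambda^{t-v_i}(f_{v_i}-p_s)$ and $E\pi_t(i)=p_s$. Therefore
$$Ef_t\le p_s+\sum_iE\big[\lambda^{t-v_i}f_{v_i}\big]=p_s\Big(1+E\sum_i\lambda^{t-v_i}\Big).$$
The slots $v_i$ lie in distinct stints, and at most one lies in the current stint. Replace each of the others by the last slot of its stint, and sum over $t$:
$$V_{\rm greedy}\le p_s\Big(2m+\frac{EK}{1-\lambda}\Big).\tag{13}$$

*Step 2: Counting stints.* Call a bit *exceptional* if it is an ACK or its delay exceeds $M$. The expected number of such bits is at most $m(Np_s+\gamma)$. Call a stint *complete* if one of its own bits has arrived by the end of its last slot.

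Except at the horizon, a stint of user $i$ ends only on the arrival of an ACK or of a NACK from $i$. Consider an incomplete stint, other than the last, that does not end with an exceptional arrival. It ends with a NACK of delay at most $M$ from an earlier stint of $i$. So it begins within $M$ slots of the end of the preceding stint of $i$.

Either that preceding stint ended with an exceptional arrival, or it too ended with a NACK from $i$ of delay at most $M$. In the second case, when the new stint begins, the latest bit of $i$ comes from the last $2M$ slots. Since $N>2M$, some user has older feedback or none, and would outrank $i$ if that bit were a NACK. Hence an ACK from $i$ arrived between the two stints.

In every case we have charged the stint to an exceptional bit, and each such bit is charged at most three times. The expected number of incomplete stints is thus at most $3m(Np_s+\gamma)+1$.

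For each stint, consider the time from its start until a bit from that or a later slot first becomes usable. Given the past, this time is distributed as $A$. For a complete stint, it is at most the length of the stint. For an incomplete stint, it is at most the length plus a fresh copy of $A$. Summing over the stints and taking expectations gives
$$EK\le m/\bar A+3m(Np_s+\gamma)+1.\tag{14}$$

*Step 3: The sum capacity.* Use the scanning policy with horizon $N$, and let $j<t\le N$. Slot $t$ succeeds if user $j$ is ON in slots $j,\dots,t$, all other users are OFF throughout, and $D_j<t-j$. For fixed $t$, these events are disjoint. As $p_s\to0$ with $\lambda$ and $N$ fixed, each has probability $(1+o(1))\,p_s\lambda^{t-j}P(D<t-j)$. Hence
$$\liminf_{p_s\to0}\frac{C_{\rm sum}}{p_s}\ge\sum_{a=1}^{N-1}\Big(1-\frac aN\Big)\lambda^aP(D<a).$$
As $N\to\infty$, the right side tends to a limit of at least $(1-\gamma)\lambda^{M+1}/(1-\lambda)$.

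Combine this with (13) and (14), choosing $N$ large and then $p_s$ small. The ratio of $\limsup_mV_{\rm greedy}/m$ to $C_{\rm sum}$ can be made smaller than any number exceeding
$$\frac{2(1-\lambda)+1/\bar A+3\gamma}{(1-\gamma)\lambda^{M+1}}.$$
This is below $1/\bar A+\varepsilon$ when $\gamma$ is small and $\lambda$ is close enough to 1. ∎

## Appendix D: Key Quantities

| Symbol | Meaning |
|---|---|
| $N$, $m$ | Number of users; horizon |
| $\lambda$, $p_s$ | Channel memory $p-r$; steady-state ON probability |
| $\mu_t(i)$, $\pi_t(i)$ | Unconditional ON probability; belief given the feedback |
| $A$, $\bar A$ | Age of the freshest feedback; its mean |
| $Y$ | Stationary renewal set with gaps $A$ |
| $V(X)$ | Optimal reward with instantaneous feedback on the slots $X$ |
| $\rho$, $\rho_{ss}$ | Worst-case ratio over all starts; over steady-state starts |
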